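\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\EE{\mathbb E}\def\PP{\mathbb P}\def\ZZ{\mathbb Z}
\def\eps{\varepsilon}\def\sP{\mathsf P}\def\sQ{\mathsf Q}
\def\TV{\mathrm{TV}}\def\KL{\mathrm{KL}}\def\Var{\mathrm{Var}}

\begin{document}
\title{Private Uniformity Testing without an Honest Majority:\\
Optimal Rates for Interactive Multi-Party Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Statistical tests are increasingly run on records that stay with their owners. This paper studies uniformity testing on $d$ symbols by $n$ users who hold one observation each and interact arbitrarily over private channels. Differential privacy must hold against every computationally unbounded coalition that leaves $h$ users honest.

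We determine the minimax rate, up to constant factors, for every $h\le n/2$. For $\eps\le1$ and $\delta\lesssim\eps/n$, a small deviation $\alpha$ in total variation can be detected under $(\eps,\delta)$-privacy if and only if
$n\alpha^2\gtrsim\sqrt d+d/(\eps\sqrt h)+d/(\eps^2h)$.
For fixed $\alpha$ and $\eps$, the sample complexity thus jumps from $d^{1/2}$ to $d^{2/3}$ as soon as half of the users may collude. The $d^{2/3}$ barrier also holds for interactive multi-server protocols in which half of the servers and half of the users may collude. For this task, interaction cannot replace an honest majority or a computational assumption.

The lower bound rests on an information inequality showing that a private transcript can hardly tell whether two sets of users sample from the same random alternative or from independent ones. A simple protocol with pure differential privacy attains the rate.
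\end{abstract}

\section{Introduction}

Uniformity testing asks whether observations on $[d]=\{1,\dots,d\}$ come from the uniform distribution or from one at total variation distance at least $\alpha$ from it. It is the basic goodness-of-fit problem, since testing against any other known distribution reduces to it \citep{goldreich}. The optimal sample size is of order $\sqrt d/\alpha^2$ \citep{paninski}, far below what is needed to learn the distribution.

When the observations are personal, differential privacy (DP) limits what the analysis may disclose about any one of them \citep{dmns}. Its cost depends on who is trusted. For fixed accuracy and privacy parameters, a trusted curator still needs only about $\sqrt d$ observations \citep{asz}. If each user trusts nobody and randomizes her own record, about $d$ are needed \citep{acft,ajm}.

Multi-party protocols lie between these extremes \citep{dkmmn,bno}. The users communicate with each other or with a few servers, and privacy is required against coalitions of limited size. With an honest majority, secure computation emulates the curator \citep{bgw}. Without one, general emulation needs computational assumptions \citep{gmw}. Sums can still be computed with unconditional security, and noisy sums yield tests with about $d^{2/3}$ users \citep{bcjm,cy21}. Lower bounds of this order are known for one-pass algorithms and for one round of shuffling \citep{ajm,bcjm}, but they say nothing about users who keep interacting. \citet{cy23} showed that non-interactive multi-server protocols fall short of a curator on several learning, testing and estimation tasks. They concluded that matching a curator takes interaction, computational privacy, or both. This leaves open whether interaction alone is enough.

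This paper answers the question for uniformity testing. We find the optimal rate over all protocols, with any number of rounds and any amount of communication, for every number of honest users up to $n/2$. The gap to the curator opens exactly when the honest majority is lost.

The main difficulty is that an interactive protocol has no first user and no bottleneck state along which information can be tracked. Nor can one cut the users into two halves and bound what each half reveals, because a half may have enough data to run the test by itself. Our proof instead uses a different cut for each pair of blocks in a binary hierarchy. Across each cut it bounds only the evidence that the two blocks are \emph{dependent}.

\subsection{Problem formulation}

There are $n\ge2$ users, and user $i$ holds $x_i\in[d]$. A \emph{protocol} runs for finitely many rounds. In each round, each party sends each other party a message from a countable set over a private channel. The message is a function of the sender's input, its own random tape and the messages it has received. The tapes are independent. Shared randomness is available, since a party can send a random string to everyone. In the last round, one party sends the decision, accept or reject, to all the others.

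The \emph{view} of a coalition consists of its members' inputs and tapes and all messages they send or receive. A protocol is \emph{$(\eps,\delta)$-DP against a coalition} if
\[
\PP\big(\mathrm{view}(x)\in E\big)\le e^\eps\,\PP\big(\mathrm{view}(x')\in E\big)+\delta
\]
for all events $E$ and all $x,x'\in[d]^n$ that differ in the input of one user outside the coalition. Coalitions follow the protocol. Our lower bounds therefore also apply to protocols that withstand active attacks. We consider two models.
\begin{itemize}
\item In the \emph{peer-to-peer model with $h$ honest users}, the users are the only parties. Privacy is required against every coalition of at most $n-h$ users \citep{bno}.
\item In the \emph{multi-server model}, there are also $s\ge2$ servers without inputs \citep{prio,steinke,cy23}. We require privacy against every coalition of at most $\lceil n/2\rceil$ users and at most $\lceil s/2\rceil$ servers.
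\end{itemize}

Let $u$ be the uniform distribution on $[d]$, and let the inputs be i.i.d.\ from $p$. A protocol is an \emph{$\alpha$-test} if it rejects with probability at most $1/3$ when $p=u$, and with probability at least $2/3$ whenever $\TV(p,u)\ge\alpha$. The minimax radius $\alpha_*$ is the infimum of those $\alpha\in(0,1]$ for which an $(\eps,\delta)$-DP $\alpha$-test exists.

Throughout, $d\ge4$ and $0<\eps\le1$. The letters $c,C$ and the symbols $\lesssim,\asymp$ refer to absolute constants.

\subsection{Main contribution}

Define
\[
\Psi(h):=\sqrt d+\frac{d}{\eps\sqrt h}+\frac{d}{\eps^2h}.
\]
For $0\le\delta\le c_0\eps/n$ and $1\le h\le n/2$, we prove that
\begin{equation}\label{eq:rate}
\alpha_*^2\asymp\frac{\Psi(h)}{n}\wedge1\quad\text{(peer-to-peer)},\qquad\qquad
\alpha_*^2\asymp\frac{\Psi(n)}{n}\wedge1\quad\text{(multi-server)}.
\end{equation}
No logarithmic factors are lost. If a fraction $\gamma\le1/2$ of the users is honest, the first rate corresponds to the sample size
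\begin{equation}\label{eq:sample}
n\asymp\frac{\sqrt d}{\alpha^2}+\frac{d^{2/3}}{\gamma^{1/3}\alpha^{4/3}\eps^{2/3}}+\frac{\sqrt d}{\sqrt\gamma\,\alpha\eps}.
\end{equation}
The second corresponds to \eqref{eq:sample} with $\gamma=1$. Three consequences follow.

First, there is a phase transition at $h=n/2$. For $h>n/2$, the users can run the central test of \citet{asz} inside the protocol of \citet{bgw}.\footnote{A test outputs one bit. At the cost of constant factors, its rejection probability can be kept away from $0$ and $1$ and rounded to a dyadic grid. It is then computed by a finite circuit.} For fixed $\alpha$ and $\eps$, order $\sqrt d$ users then suffice. Once $h\le n/2$, order $d^{2/3}$ users are necessary. More generally, $h=n^a$ with $0\le a<1$ gives the sample complexity $d^{2/(2+a)}$.

Second, interaction among servers does not close the gap to the curator. Oblivious transfer does close it, under computational privacy \citep{gmw}. Uniformity testing therefore separates information-theoretic from computational privacy in both models, whatever the number of rounds.

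Third, the lower bound covers any number of adaptive calls to a secure adder or a shuffler, provided that privacy holds against coalitions of $n-h\ge n/2$ users. Indeed, a shuffler of boundedly many messages from a finite alphabet reveals only their histogram, which is a sum. Additive secret sharing computes a sum while disclosing only the total contribution of the honest users.

\subsection{Related work}

The closest results are those of \citet{ajm} and \citet{bcjm}. The former obtained the order $d^{2/3}$ for pure pan-private algorithms, which read the data once. The latter transferred the lower bound
$d^{2/3}/(\alpha^{4/3}\eps^{2/3})+\sqrt d/\alpha^2+1/(\alpha\eps)$
to one-round robust shuffle protocols with $\delta=0$. Testers of order $d^{2/3}$, up to logarithms, were given by \citet{bcjm}, \citet{cl} and \citet{cy21}. Relative to the shuffle lower bound, we remove the restriction on rounds, allow $\delta>0$, and obtain the sharp third term and the dependence on $\gamma$ in \eqref{eq:sample}. Some restriction on collusion is needed here, because two rounds of shuffling emulate general secure computation when most users are honest \citep{bhns}.

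In the local model, the rate $d/(\alpha^2\eps^2)$ is known for sequentially interactive protocols \citep{ajm,bb,aclst}. Our formula reduces to it at $h=1$. That endpoint needs only the direct-sum technique of \citet{bgmnw} and \citet{dr}; the substance of this paper is the term $d/(\eps\sqrt h)$. \citet{ccv} study testing when the data sit in fixed trusted silos, whereas our protocols do not know which users are honest.

For other tasks, \citet{bno} and \citet{css} bounded the error of private summation under collusion, and \citet{mcgregor} proved two-party lower bounds for inner products. Lower bounds for selection are known for one-round robust shuffling \citep{cu} and for adaptive Gaussian aggregation with compositional privacy accounting \citep{asi}.

\subsection{Organization of the paper}

Section~\ref{sec:upper} gives the protocol and its guarantees. Section~\ref{sec:lower} states the lower bounds and outlines their proof. Section~\ref{sec:disc} discusses what remains open. Complete proofs are in Appendices~\ref{app:proofs} and~\ref{app:tech}.

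\section{Optimal Testing by Distributed Laplace Mechanism}\label{sec:upper}

One protocol serves both models. It uses $N$ \emph{aggregators}, at least $N_0$ of which are honest. In the peer-to-peer model these are the users, and $(N,N_0)=(n,h)$. In the multi-server model they are the servers, and $(N,N_0)=(s,\lfloor s/2\rfloor)$. Put $\nu=N/N_0$.

The ingredients are standard. As in \citet{ajm} and \citet{achst}, the domain is compressed at random to balance sampling error against privacy noise; we use the signed hashing of \citet{ccf}. The discrete Laplace noise is split into negative binomial shares, as in \citet{bbgn}. Let $\mathrm{NB}(a,\theta)$ have mass $\binom{k+a-1}{k}(1-\theta)^a\theta^k$ at $k=0,1,\dots$, and set
\[
\theta=e^{-\eps/2},\qquad \sigma^2=\frac{2\nu\theta}{(1-\theta)^2},\qquad K=\Big\lceil200+\frac{n\eps^2}{\nu}\Big\rceil .
\]
Fix an odd integer $M>2(n+10\sigma\sqrt K)$.

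\begin{algorithm}[h]
\caption{Private multi-party uniformity test}\label{alg}
\begin{algorithmic}[1]
\State One party broadcasts independent uniformly random maps $g:[d]\to[K]$ and $\omega:[d]\to\{\pm1\}$. Let $z(x)=\omega(x)e_{g(x)}\in\ZZ^K$ and $\mu=d^{-1}\sum_xz(x)$.
\State User $i$ splits $z(x_i)$ into $N$ uniform additive shares modulo $M$ and sends one share to each aggregator.
\State Each aggregator adds up its shares and a noise vector, and broadcasts the result modulo $M$. The noise coordinates are independent, each the difference of two independent $\mathrm{NB}(1/N_0,\theta)$ variables.
\State Let $V$ be the sum of these broadcasts modulo $M$, with coordinates in $(-M/2,M/2)$. Compute
\[
\widehat D=\|V\|^2-n-2(n-1)\langle V,\mu\rangle+n(n-1)\|\mu\|^2-K\sigma^2 .
\]
\State Reject if $\widehat D>n^2\alpha^2/(2d)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:dp}
Algorithm~\ref{alg} is $(\eps,0)$-DP against every coalition that omits at least $N_0$ aggregators.
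\end{lemma}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C_1$ such that, for $0<\alpha\le1$, Algorithm~\ref{alg} is an $\alpha$-test whenever $n\alpha^2\ge C_1\Psi(n/\nu)$.
\end{theorem}

We have $n/\nu=h$ in the peer-to-peer model and $n/\nu\ge n/3$ in the multi-server model. This gives both upper bounds in \eqref{eq:rate}. In the multi-server model, the protocol stays private however many users join the coalition.

\section{Minimax Lower Bound}\label{sec:lower}

The next two theorems show that no protocol improves on Algorithm~\ref{alg} by more than a constant factor. Together with Theorem~\ref{thm:upper} they prove \eqref{eq:rate}.

\begin{theorem}\label{thm:lower}
There are absolute constants $c_0,c_1>0$ with the following property. Let $0<\alpha\le1/14$, $0\le\delta\le c_0\eps/n$ and $1\le h\le n/2$. If an $(\eps,\delta)$-DP $\alpha$-test exists in the peer-to-peer model with $h$ honest users, then $n\alpha^2\ge c_1\Psi(h)$.
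\end{theorem}

\begin{theorem}\label{thm:servers}
Let $\alpha$ and $\delta$ be as in Theorem~\ref{thm:lower}. If an $(\eps,\delta)$-DP $\alpha$-test exists in the multi-server model, with any number $s\ge2$ of servers, then $n\alpha^2\ge c_1\Psi(n)$.
\end{theorem}

\begin{proof}[Proof sketch of Theorem~\ref{thm:lower}]
We use alternatives $p_v$ indexed by a sign vector $v$, whose average is $u$. Partition the users into blocks and give each block its own random $v$. Singleton blocks yield the null hypothesis, and a single block yields a mixture of alternatives. We pass from one to the other by merging blocks in pairs.

Suppose two blocks of $m\le h$ users are merged. Since $n\ge2h$, they can be placed on opposite sides of a cut with at least $h$ users on each side. The messages crossing the cut then form a two-party transcript that is private for both sides. This is where the absence of an honest majority is used.

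We show that the merge changes this transcript, in Kullback--Leibler divergence, by at most a sum over the coordinates $v_j$ of \emph{products} of two terms. One is the information about $v_j$ that one block leaks, of order $(m\alpha\eps/d)^2$. The other is the information about $v_j$ in the other block's raw data, of order $m\alpha^2/d$. So a merge costs about $m^{3/2}\alpha^2\eps/d$ in total variation. There are about $n/m$ merges at scale $m$, and the scales $m\le h$ cost $n\alpha^2\eps\sqrt h/d$ in total.

For blocks larger than $h$, a single transcript serves all merges, and their costs add in \emph{squared} Hellinger distance. These scales contribute the same order. A second bound on the cost of a merge gives the term $d/(\eps^2h)$.
\end{proof}

\section{Discussions}\label{sec:disc}

Without an honest majority, the optimal private test of uniformity is a noisy sum of hashed records, and further interaction improves at most the constant. The same rate holds for testing against an arbitrary known distribution, in the worst case over that distribution. Indeed, each user can apply the reduction of \citet{goldreich} to her own record.

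We have not treated $\eps>1$, or values of $\delta$ well above $\eps/n$. Our protocol also uses shared randomness and assumes that the parties follow their instructions. The optimal rate when colluding users may also try to corrupt the decision is a separate question.

\begin{thebibliography}{99}\small
\bibitem[Acharya et~al.(2018)]{asz} J. Acharya, Z. Sun and H. Zhang. Differentially private testing of identity and closeness of discrete distributions. \emph{NeurIPS}, 2018.
\bibitem[Acharya et~al.(2019)]{acft} J. Acharya, C. Canonne, C. Freitag and H. Tyagi. Test without trust: optimal locally private distribution testing. \emph{AISTATS}, 2019.
\bibitem[Acharya et~al.(2020)]{achst} J. Acharya, C. Canonne, Y. Han, Z. Sun and H. Tyagi. Domain compression and its application to randomness-optimal distributed goodness-of-fit. \emph{COLT}, 2020.
\bibitem[Acharya et~al.(2022)]{aclst} J. Acharya, C. Canonne, Y. Liu, Z. Sun and H. Tyagi. Interactive inference under information constraints. \emph{IEEE Trans. Inform. Theory}, 68, 2022.
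\bibitem[Amin et~al.(2020)]{ajm} K. Amin, M. Joseph and J. Mao. Pan-private uniformity testing. \emph{COLT}, 2020.
\bibitem[Asi et~al.(2026)]{asi} H. Asi, V. Feldman, J. Nelson, H. Nguyen, K. Talwar and S. Zhou. Complexity of differentially private selection via federated APIs. arXiv:2610.38789, 2026.
\bibitem[Balcer et~al.(2021)]{bcjm} V. Balcer, A. Cheu, M. Joseph and J. Mao. Connecting robust shuffle privacy and pan-privacy. \emph{SODA}, 2021.
\bibitem[Balle et~al.(2020)]{bbgn} B. Balle, J. Bell, A. Gasc\'on and K. Nissim. Private summation in the multi-message shuffle model. \emph{CCS}, 2020.
\bibitem[Beimel et~al.(2008)]{bno} A. Beimel, K. Nissim and E. Omri. Distributed private data analysis: simultaneously solving how and what. \emph{CRYPTO}, 2008.
\bibitem[Beimel et~al.(2020)]{bhns} A. Beimel, I. Haitner, K. Nissim and U. Stemmer. On the round complexity of the shuffle model. \emph{TCC}, 2020.
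\bibitem[Ben-Or et~al.(1988)]{bgw} M. Ben-Or, S. Goldwasser and A. Wigderson. Completeness theorems for non-cryptographic fault-tolerant distributed computation. \emph{STOC}, 1988.
\bibitem[Berrett and Butucea(2020)]{bb} T. Berrett and C. Butucea. Locally private non-asymptotic testing of discrete distributions is faster using interactive mechanisms. \emph{NeurIPS}, 2020.
\bibitem[Braverman et~al.(2016)]{bgmnw} M. Braverman, A. Garg, T. Ma, H. Nguyen and D. Woodruff. Communication lower bounds for statistical estimation problems via a distributed data processing inequality. \emph{STOC}, 2016.
\bibitem[Cai et~al.(2024)]{ccv} T. Cai, A. Chakraborty and L. Vuursteen. Federated nonparametric hypothesis testing with differential privacy constraints: optimal rates and adaptive tests. Preprint, 2024.
\bibitem[Canonne and Lyu(2022)]{cl} C. Canonne and H. Lyu. Uniformity testing in the shuffle model: simpler, better, faster. \emph{SOSA}, 2022.
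\bibitem[Chan et~al.(2012)]{css} T.-H. H. Chan, E. Shi and D. Song. Optimal lower bound for differentially private multi-party aggregation. \emph{ESA}, 2012.
\bibitem[Charikar et~al.(2002)]{ccf} M. Charikar, K. Chen and M. Farach-Colton. Finding frequent items in data streams. \emph{ICALP}, 2002.
\bibitem[Cheu and Ullman(2021)]{cu} A. Cheu and J. Ullman. The limits of pan privacy and shuffle privacy for learning and estimation. \emph{STOC}, 2021.
\bibitem[Cheu and Yan(2021)]{cy21} A. Cheu and C. Yan. Pure differential privacy from secure intermediaries. Preprint, 2021.
\bibitem[Cheu and Yan(2023)]{cy23} A. Cheu and C. Yan. Necessary conditions in multi-server differential privacy. \emph{ITCS}, 2023.
\bibitem[Corrigan-Gibbs and Boneh(2017)]{prio} H. Corrigan-Gibbs and D. Boneh. Prio: private, robust, and scalable computation of aggregate statistics. \emph{NSDI}, 2017.
\bibitem[Duchi and Rogers(2019)]{dr} J. Duchi and R. Rogers. Lower bounds for locally private estimation via communication complexity. \emph{COLT}, 2019.
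\bibitem[Dwork et~al.(2006a)]{dkmmn} C. Dwork, K. Kenthapadi, F. McSherry, I. Mironov and M. Naor. Our data, ourselves: privacy via distributed noise generation. \emph{EUROCRYPT}, 2006.
\bibitem[Dwork et~al.(2006b)]{dmns} C. Dwork, F. McSherry, K. Nissim and A. Smith. Calibrating noise to sensitivity in private data analysis. \emph{TCC}, 2006.
\bibitem[Goldreich(2020)]{goldreich} O. Goldreich. The uniform distribution is complete with respect to testing identity to a fixed distribution. In \emph{Computational Complexity and Property Testing}. Springer, 2020.
\bibitem[Goldreich et~al.(1987)]{gmw} O. Goldreich, S. Micali and A. Wigderson. How to play any mental game. \emph{STOC}, 1987.
\bibitem[Hadar et~al.(2019)]{hlps} U. Hadar, J. Liu, Y. Polyanskiy and O. Shayevitz. Communication complexity of estimating correlations. \emph{STOC}, 2019.
\bibitem[Jayram(2009)]{jayram} T. S. Jayram. Hellinger strikes back: a note on the multi-party information complexity of AND. \emph{APPROX-RANDOM}, 2009.
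\bibitem[Karwa and Vadhan(2018)]{kv} V. Karwa and S. Vadhan. Finite sample differentially private confidence intervals. \emph{ITCS}, 2018.
\bibitem[McGregor et~al.(2010)]{mcgregor} A. McGregor, I. Mironov, T. Pitassi, O. Reingold, K. Talwar and S. Vadhan. The limits of two-party differential privacy. \emph{FOCS}, 2010.
\bibitem[Paninski(2008)]{paninski} L. Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Trans. Inform. Theory}, 54, 2008.
\bibitem[Steinke(2020)]{steinke} T. Steinke. Multi-central differential privacy. Preprint, 2020.
\end{thebibliography}

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $\eta$ be the sum of all noise vectors. Its coordinates are independent differences of two $\mathrm{NB}(\nu,\theta)$ variables. They have variance $\sigma^2\le13\nu/\eps^2$ and fourth cumulant $2\nu\theta(1+4\theta+\theta^2)/(1-\theta)^4\le4\sigma^4$. Hence $\Var\|\eta\|^2\le6K\sigma^4$.

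Write $z_i=z(x_i)$ and $V_0=\sum_iz_i$. By Markov's inequality and the choice of $M$, we have $V=V_0+\eta$ with probability at least $0.99$. We therefore analyze $\widehat D$ with $V_0+\eta$ in place of $V$.

\medskip\noindent\textbf{The hash.}
Put $\rho=\|p-u\|_2$, $\Delta=\sum_x(p(x)-1/d)z(x)$ and $B=\sum_{b\in[K]}p(g^{-1}(b))^2$. Expanding the squares gives
\[
\EE\|\Delta\|^2=\rho^2,\qquad\Var\|\Delta\|^2\le2\rho^4/K,\qquad\EE B\le1/K+1/d+\rho^2 .
\]
So with probability at least $0.92$,
\begin{equation}\label{eq:hash}
\|\Delta\|^2\ge\rho^2/2\qquad\text{and}\qquad B\le25\,(1/K+1/d+\rho^2).
\end{equation}
Condition on a pair $(g,\omega)$ satisfying \eqref{eq:hash}.

\medskip\noindent\textbf{Mean and variance.}
Since $\|z_i\|=1$,
\[
\widehat D=\sum_{i\ne i'}\langle z_i-\mu,z_{i'}-\mu\rangle+2\langle V_0-(n-1)\mu,\eta\rangle+\big(\|\eta\|^2-K\sigma^2\big).
\]
Its mean is $D=n(n-1)\|\Delta\|^2\ge n^2\rho^2/4$.

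Let $\Sigma$ be the covariance matrix of $z_1$. It is dominated by the diagonal matrix $\EE z_1z_1^\top$, so $\|\Sigma\|_{\rm F}^2\le B$. The first term of $\widehat D$ has variance
\[
2n(n-1)\|\Sigma\|_{\rm F}^2+4n(n-1)^2\Delta^\top\Sigma\Delta\le2n^2B+4n\sqrt B\,D .
\]
The second has variance $4\sigma^2(n\,\mathrm{tr}\,\Sigma+\|n\Delta+\mu\|^2)\lesssim\sigma^2(n+D)$.

Set $\Gamma=n/\sqrt d+\sqrt{n\nu}/\eps+\nu/\eps^2\ge1$. The choice of $K$ and \eqref{eq:hash} give
\[
n^2B\lesssim\Gamma^2+D,\qquad n\sigma^2+K\sigma^4\lesssim\Gamma^2,\qquad\sigma^2\lesssim\Gamma .
\]
Thus $\Var\widehat D\lesssim\Gamma^2+\Gamma D+D^{3/2}$.

\medskip\noindent\textbf{Conclusion.}
Let $t=n^2\alpha^2/(2d)$. The hypothesis of the theorem says that $t\ge C_1\Gamma/2$. Under the null, $D=0$. Under an alternative, $\rho^2\ge4\alpha^2/d$, so $D\ge2t$. For $C_1$ large, Chebyshev's inequality bounds the conditional error probability by $0.1$ in both cases. The total error is at most $0.01+0.08+0.1<1/3$. \qed

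\subsection{Proof of Lemma~\ref{lem:dp}}

Fix $(g,\omega)$ and the coalition's inputs and tapes. We may assume that some user is honest. At least one aggregator is honest, so the shares that honest users send to the coalition are uniform and independent of the data and the noise. Given these shares, the broadcasts of the honest aggregators are uniform subject to their sum. Up to terms known to the coalition, that sum equals
\[
\sum_{i\text{ honest}}z(x_i)+\text{(total noise of the honest aggregators)}\pmod M .
\]
The view is therefore a post-processing of this vector.

The noise of $N_0$ aggregators has independent coordinates with mass proportional to $\theta^{|k|}$, $k\in\ZZ$. Changing one input moves $\sum z(x_i)$ by at most $2$ in $\ell_1$ norm, which changes probabilities by a factor of at most $\theta^{-2}=e^\eps$. Adding the remaining noise and reducing modulo $M$ are further post-processing. \qed

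\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Write $H^2(\pi,\pi')=\sum(\sqrt\pi-\sqrt{\pi'})^2$. We use the standard facts that $H$ is a metric, that $H^2$ is jointly convex and subadditive over products, and that $\TV^2\le H^2\le\KL$. Moreover,
\begin{equation}\label{eq:tri}
\frac12\sum\frac{(\pi-\pi')^2}{\pi+\pi'}\le H^2(\pi,\pi')\le\sum\frac{(\pi-\pi')^2}{\pi+\pi'} .
\end{equation}
If $\xi$ is a uniform sign and $O$ has law $\pi_\xi$ given $\xi$, the first inequality reads
\begin{equation}\label{eq:bit}
\EE\big(\EE[\xi\mid O]\big)^2\le H^2(\pi_+,\pi_-).
\end{equation}

\medskip\noindent\textbf{The alternatives.}
We use the construction of \citet{paninski} on at most half of the domain. Let $k=\lfloor d/4\rfloor\ge d/7$ and $\beta=7\alpha\le1/2$. For $v\in\{\pm1\}^k$ put
\[
p_v(2j-1)=\frac{1+\beta v_j}{d},\qquad p_v(2j)=\frac{1-\beta v_j}{d}\quad(j\le k),\qquad p_v(x)=\frac1d\quad(x>2k).
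\]
Then $\TV(p_v,u)=k\beta/d\ge\alpha$, and $\EE_vp_v=u$ for uniform $v$. Let $v^{(j)}$ denote $v$ with its $j$-th sign flipped. By direct computation and \eqref{eq:tri},
\begin{equation}\label{eq:flip}
\TV(p_v,p_{v^{(j)}})=2\beta/d,\qquad H^2(p_v,p_{v^{(j)}})\le4\beta^2/d .
\end{equation}
We call a set of users a \emph{block} if it draws its own uniform sign vector $v$ and its inputs are i.i.d.\ from $p_v$, independently of all other inputs.

\medskip\noindent\textbf{Transcripts.}
Call a partition of the parties into at least two \emph{cells} \emph{admissible} if the protocol is $(\eps,\delta)$-DP against the complement of each cell. In the peer-to-peer model, this holds whenever each cell has at least $h$ users. The \emph{transcript} $\tau$ of the partition lists all messages sent between different cells. It has three properties.
\begin{enumerate}
\item[(T1)] The decision is a function of $\tau$, because it is sent to every party.
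\item[(T2)] The map $x\mapsto\tau$ is $(\eps,\delta)$-DP. Indeed, $\tau$ is contained in the view of the complement of any one cell.
\item[(T3)] $\PP(\tau\mid x)=\prod_Jf_J(\tau,x_J)$, where $J$ runs over the cells. Here $f_J(\tau,x_J)$ is the probability, over the tapes in $J$, that $J$ sends the outgoing messages listed in $\tau$ when it is fed the incoming ones.
\end{enumerate}
In the next three lemmas, $\tau$ is the transcript of an admissible partition. The sets $A$ and $B$ each contain at most $m$ users, with at most $w$ in any one cell. Put
\[
\kappa(m,w)=\frac{mw\beta^2\eps^2}{d^2}+\frac{m\beta\delta}{d}.
\]

\begin{lemma}\label{lem:sens}
Let $\TV(R,R')\le4\beta/d$. Let the inputs in $A$ be i.i.d.\ from $R$ in one experiment and from $R'$ in another. Let the other inputs be independent of these, with the same law in both experiments. Then the two laws of $\tau$ satisfy $H^2\lesssim\kappa(m,w)$.
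\end{lemma}

\begin{proof}
By convexity, we may fix the other inputs. By (T3), Lemma~\ref{lem:jayram} bounds $H^2$ by four times the sum, over cells $J$, of the squared distances obtained by switching only $A\cap J$ from $R$ to $R'$. Let $m_J=|A\cap J|$ and $q=4\beta/d$. By (T2) and Lemma~\ref{lem:kv}, each term is $\lesssim m_J^2q^2\eps^2+m_Jq\delta$. Finally, $\sum m_J\le m$ and $\sum m_J^2\le mw$.
\end{proof}

\begin{lemma}\label{lem:info}
Let $A$ be a block. Let $\sQ^v$ be the law of $\tau$ given that its sign vector is $v$, and let $\sQ=\EE_v\sQ^v$. Then $\EE_vH^2(\sQ^v,\sQ)\lesssim d\,\kappa(m,w)$.
\end{lemma}

\begin{proof}
For $\phi\ge0$, Jensen's inequality gives $\EE(\sqrt\phi-\sqrt{\EE\phi})^2\le2\Var\sqrt\phi$. Apply this to $\phi(v)=\sQ^v(\tau)$, use the Poincar\'e inequality on $\{\pm1\}^k$, and sum over $\tau$. This yields
\[
\EE_vH^2(\sQ^v,\sQ)\le\frac12\sum_{j=1}^k\EE_vH^2\big(\sQ^v,\sQ^{v^{(j)}}\big).
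\]
Each term is $\lesssim\kappa(m,w)$ by \eqref{eq:flip} and Lemma~\ref{lem:sens}.
\end{proof}

The main lemma bounds the cost of merging two blocks. It is proved in Appendix~\ref{app:merge}.

\begin{lemma}\label{lem:merge}
Suppose that no cell meets both $A$ and $B$. Under $\sQ$ let $A$ and $B$ be separate blocks, and under $\sP$ let $A\cup B$ be one block. Let the other inputs have the same law in both cases. Then the laws of $\tau$ satisfy
\[
\text{\rm(a)}\quad H^2(\sP_\tau,\sQ_\tau)\lesssim m\beta^2\kappa(m,w),\qquad\qquad
\text{\rm(b)}\quad\TV(\sP_\tau,\sQ_\tau)\lesssim d\,\kappa(m,w).
\]
\end{lemma}

Now divide the users into $r=\lfloor n/h\rfloor\ge2$ \emph{groups}, each of size between $h$ and $2h$. Let $\pi_0$, $\pi_1$ and $\pi_2$ be the probabilities of rejection when the blocks are, respectively, the single users, the groups, and the set of all users. In the first case the inputs are i.i.d.\ uniform. Hence an $\alpha$-test has $\pi_2-\pi_0\ge1/3$. Put
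\[
D_1=\frac{n\beta^2\eps\sqrt h}{d},\qquad D_2=\frac{n\beta^2\eps^2h}{d},\qquad L=\log_2(4h).
\]

\medskip\noindent\textbf{Merging within groups.}
At stage $\ell=0,1,\dots$, cut each group into consecutive blocks of $m=2^\ell$ users, the last one possibly shorter. Passing to stage $\ell+1$ takes at most $n/m$ merges of pairs $A,B$ with $|B|\le|A|=m$. Merges occur only when $m<2h$, so there are at most $L$ such stages. We perform the merges one at a time.

For each merge we choose a partition into two cells. If $|A|\ge h$, the first cell is $A$, and the second contains a whole other group. Otherwise, the first cell is $A$ together with $h-|A|$ users from another group, and the second has $n-h\ge h$ users. In both cases the partition is admissible and separates $A$ from $B$.

By (T1) and Lemma~\ref{lem:merge} with $w=m$, one merge changes the rejection probability by at most a constant times the smaller of
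\[
\frac{m^{3/2}\beta^2\eps}{d}+m\sqrt{\frac{\beta^3\delta}{d}}\qquad\text{and}\qquad\frac{m^2\beta^2\eps^2}{d}+m\beta\delta .
\]
Multiplying by $n/m$ and summing over the stages gives
\begin{equation}\label{eq:within}
|\pi_1-\pi_0|\lesssim\min\Big\{D_1+Ln\sqrt{\beta^3\delta/d},\ \ D_2+Ln\delta\Big\}.
\end{equation}

\medskip\noindent\textbf{Merging across groups.}
From now on the cells are the groups, so $w=2h$. At stage $\ell$, the blocks are consecutive runs of $2^\ell$ groups, the last one possibly shorter. Each has at most $m_\ell=2^{\ell+1}h$ users. Let $\Pi_\ell$ be the law of $\tau$ at this stage. Passing to stage $\ell+1$ takes at most $2n/m_\ell$ merges, and merges occur only when $m_\ell<2n$.

The blocks of stage $\ell+1$ are unions of cells. Their inputs are independent, whichever subset of the merges has been performed. By (T3), the laws of $\tau$ indexed by these subsets have the product form required in Lemma~\ref{lem:jayram}. That lemma and Lemma~\ref{lem:merge}(a) give
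\[
H^2(\Pi_\ell,\Pi_{\ell+1})\lesssim\frac{n}{m_\ell}\cdot m_\ell\beta^2\kappa(m_\ell,2h)=n\beta^2\kappa(m_\ell,2h).
\]
Since $\kappa$ is linear in its first argument, the square roots of these bounds form a geometric series. Therefore
\begin{equation}\label{eq:across1}
|\pi_2-\pi_1|\lesssim\sqrt{n\beta^2\kappa(n,h)}\le D_1+n\sqrt{\beta^3\delta/d}.
\end{equation}

For a second bound, fix $v$. Let $\Pi^v$ be the law of $\tau$ when all inputs are i.i.d.\ from $p_v$. Let $\Pi^{v,i}$ be its law at stage $0$, given that the $i$-th group has sign vector $v$. Lemma~\ref{lem:jayram} gives $H^2(\Pi_0,\Pi^v)\le4\sum_{i\le r}H^2(\Pi_0,\Pi^{v,i})$. Averaging over $v$, and using convexity and Lemma~\ref{lem:info}, we obtain
\begin{equation}\label{eq:across2}
|\pi_2-\pi_1|^2\le H^2(\Pi_0,\EE_v\Pi^v)\lesssim rd\,\kappa(2h,2h)\lesssim D_2+n\delta .
\end{equation}

\medskip\noindent\textbf{Conclusion.}
Let $\delta\le c_0\eps/n$ with $c_0\le1$. Then
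\[
Ln\sqrt{\beta^3\delta/d}\le Lh^{-1/4}\sqrt{D_1}\lesssim\sqrt{D_1}.
\]
By \eqref{eq:within} and \eqref{eq:across1}, $1/3\le C(D_1+\sqrt{D_1})$. Hence $n\alpha^2\gtrsim d/(\eps\sqrt h)$.

If $\eps^2h\ge1$, this already implies $n\alpha^2\gtrsim d/(\eps^2h)$. If $\eps^2h<1$, then $Ln\delta\le c_0L/\sqrt h\lesssim c_0$. In this case \eqref{eq:within} and \eqref{eq:across2} give
\[
1/3\le C\big(D_2+\sqrt{D_2}+\sqrt{c_0}\big).
\]
For $c_0$ small enough this forces $D_2\gtrsim1$, which is again $n\alpha^2\gtrsim d/(\eps^2h)$.

The last term needs no privacy. For independent uniform $v$ and $v'$,
\[
1+\chi^2\big(\EE_vp_v^{\otimes n}\,\big\|\,u^{\otimes n}\big)=\EE\Big(1+\frac{2\beta^2\langle v,v'\rangle}{d}\Big)^n\le\exp\Big(\frac{n^2\beta^4}{2d}\Big),
\]
so an $\alpha$-test requires $n\alpha^2\gtrsim\sqrt d$. The three bounds together give $n\alpha^2\gtrsim\Psi(h)$. \qed

\subsection{Proof of Lemma~\ref{lem:merge}}\label{app:merge}

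By convexity, we may fix the inputs outside $A\cup B$. Let $X$ and $Y$ be the inputs of $A$ and $B$, and let $v^A$ and $v^B$ be their sign vectors. These vectors are equal under $\sP$ and independent under $\sQ$. No cell meets both sets, so (T3) gives
\begin{equation}\label{eq:rect}
\PP(\tau\mid X=x,Y=y)=f_\tau(x)f'_\tau(y).
\end{equation}

\medskip\noindent\textbf{Part (a), Step 1: likelihood ratios.}
Given $X$, the coordinates of $v^A$ are independent. The posterior mean $S_j=S_j(X)\in(-1,1)$ of $v^A_j$ depends only on the numbers of inputs equal to $2j-1$ and to $2j$. If $\bar p_A$ denotes the marginal law of $X$, Bayes' rule gives
\[
p_v^{\otimes A}(x)=\bar p_A(x)\prod_j\big(1+v_jS_j(x)\big).
\]
Define $T_j=T_j(Y)$ and $\bar p_B$ in the same way for $B$. Averaging over the signs,
\[
\sQ(x,y)=\bar p_A(x)\bar p_B(y),\qquad\sP(x,y)=\sQ(x,y)\prod_j\big(1+S_j(x)T_j(y)\big).
\]
Let $\sQ_j$ be the experiment in which $v^A_j$ and $v^B_j$ are independent and all other signs are shared. On $(X,Y,\tau)$ we have $d\sP/d\sQ_j=1+S_jT_j$. Put
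\[
W_j=(\tau,\ S_1,\dots,S_{j-1},\ T_{j+1},\dots,T_k).
\]
Once $W_j$ is fixed, the factor $1+S_iT_i$ depends only on $y$ for $i<j$, and only on $x$ for $i>j$. Together with \eqref{eq:rect}, this shows that
\begin{equation}\label{eq:ci}
X\text{ and }Y\text{ are conditionally independent given }W_j\text{ under }\sQ_j .
\end{equation}
Define $a_j=\EE_{\sQ_j}[S_j\mid W_j]$ and $b_j=\EE_{\sQ_j}[T_j\mid W_j]$.

\medskip\noindent\textbf{Step 2: an information inequality.}
We claim that
\begin{equation}\label{eq:key}
\KL(\sP_\tau\|\sQ_\tau)\le\sum_{j=1}^k\EE_{\sQ_j}\big[a_j^2T_j^2+b_j^2S_j^2\big].
\end{equation}
The two reductions that open the argument follow the analysis of correlation estimation by \citet{hlps}. All mutual informations are computed under $\sP$.

The divergence between the two laws of $(X,Y,\tau)$ equals $I(X;Y)=\sum_j\EE_\sP\log(1+S_jT_j)$. By \eqref{eq:rect}, the conditional law of $(X,Y)$ given $\tau$ under $\sQ$ is a product. The chain rule for divergence therefore gives
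\[
\KL(\sP_\tau\|\sQ_\tau)\le I(X;Y)-I(X;Y\mid\tau).
\]
Data processing and the chain rule for mutual information give
\[
I(X;Y\mid\tau)\ge\sum_jI(S_j;T_1,\dots,T_k\mid\tau,S_1,\dots,S_{j-1})\ge\sum_jI(S_j;T_j\mid W_j).
\]

Fix $j$ and drop it from $S_j,T_j,W_j,a_j,b_j$. Let $F$ and $G$ be the conditional laws of $S$ and $T$ given $W$ under $\sQ_j$. By \eqref{eq:ci}, the conditional law of $(S,T)$ given $W$ under $\sP$ is
\[
F(s)G(t)\frac{1+st}{1+ab},\qquad\text{with marginals}\qquad F(s)\frac{1+sb}{1+ab}\quad\text{and}\quad G(t)\frac{1+at}{1+ab}.
\]
Let $\varphi(y)=(1+y)\log(1+y)$. It follows that
\begin{align*}
\EE_\sP\log(1+ST)-I(S;T\mid W)
&=\EE_\sP\big[\log(1+Sb)+\log(1+aT)-\log(1+ab)\big]\\
&=\EE_{\sQ_j}\big[\varphi(Sb)+\varphi(aT)-\varphi(ab)\big].
\end{align*}
The second line uses $d\sP/d\sQ_j=1+ST$ and \eqref{eq:ci}.

Now $y\le\varphi(y)\le y+y^2$ for $y>-1$. The variables $Sb$, $aT$ and $ab$ all have $\sQ_j$-mean $\EE_{\sQ_j}[ST]$, which is zero because $1+ST$ is a density. The last display is therefore at most $\EE_{\sQ_j}[b^2S^2+a^2T^2]$. Summing over $j$ proves \eqref{eq:key}.

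\medskip\noindent\textbf{Step 3: privacy.}
Fix $j$ and work under $\sQ_j$. The sign $v_j^A$ enters the joint law of $(v_j^A,X,Y,\tau)$ only through the factor $1+v^A_jS_j$. Hence $S_j=\EE[v_j^A\mid X,Y,\tau]$. With \eqref{eq:ci}, this gives
\[
a_j=\EE[S_j\mid W_j,Y]=\EE[v_j^A\mid W_j,Y].
\]
Let $\Omega_j=\{2j-1,2j\}\cup\{2k+1,\dots,d\}$. Obtain $Z$ from $X$ by replacing every entry in $\Omega_j$ by a star. Each $S_i$ with $i\ne j$ is a function of $Z$, so $(W_j,Y)$ is a function of $(\tau,Z,Y)$. Put $\tilde a=\EE[v^A_j\mid\tau,Z,Y]$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\EE[a_j^2T_j^2]\le\EE[\tilde a^2T_j^2]=\EE\big[T_j^2\,\EE[\tilde a^2\mid Z,Y]\big].
\end{equation}

The mass $p_v(\Omega_j)=|\Omega_j|/d$ does not depend on $v$, so $v_j^A$ is independent of $(Z,Y)$. Given $(Z,Y)$ and $v_j^A=\pm1$, the starred inputs are i.i.d.\ from $R_\pm$, the law $p_v$ conditioned on $\Omega_j$. All other inputs are then fixed. Since $|\Omega_j|\ge d/2$,
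\[
\TV(R_+,R_-)=2\beta/|\Omega_j|\le4\beta/d .
\]
This is why half of the domain was left unperturbed. Apply \eqref{eq:bit} conditionally on $(Z,Y)$, and apply Lemma~\ref{lem:sens} to the starred users. We obtain $\EE[\tilde a^2\mid Z,Y]\lesssim\kappa(m,w)$ almost surely.

Next, $T_j$ is also the posterior mean of $v_j^B$ given $Y$ and the other coordinates of $v^B$. So \eqref{eq:bit}, \eqref{eq:flip} and subadditivity give $\EE T_j^2\le4m\beta^2/d$. By \eqref{eq:jensen},
\[
\EE[a_j^2T_j^2]\lesssim\frac{m\beta^2}{d}\,\kappa(m,w).
\]
The same bound holds for $\EE[b_j^2S_j^2]$, with the roles of $A$ and $B$ exchanged. Inserting both into \eqref{eq:key} and using $H^2\le\KL$ proves (a).

\medskip\noindent\textbf{Part (b).}
Fix $\tau$ with $\sQ_\tau(\tau)>0$, and set
\[
\phi(v)=\frac{\sQ(\tau\mid v^A=v)}{\sQ_\tau(\tau)},\qquad\psi(v)=\frac{\sQ(\tau\mid v^B=v)}{\sQ_\tau(\tau)} .
\]
Both functions have mean one. By \eqref{eq:rect}, $\sP_\tau(\tau)/\sQ_\tau(\tau)=\EE_v[\phi\psi]$. Since $y^2\ge2y-1$,
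\[
1-\EE_v[\phi\psi]\le2-2\EE_v\sqrt{\phi\psi}=\EE_v(\sqrt\phi-\sqrt\psi)^2\le2\EE_v(\sqrt\phi-1)^2+2\EE_v(\sqrt\psi-1)^2 .
\]
Take the positive part, multiply by $\sQ_\tau(\tau)$ and sum over $\tau$. The left side becomes $\TV(\sP_\tau,\sQ_\tau)$. The right side becomes twice the sum of the quantities bounded in Lemma~\ref{lem:info} for the blocks $A$ and $B$. This proves (b). \qed

\subsection{Proof of Theorem~\ref{thm:servers}}

Repeat Appendix~\ref{app:lower} with $h=\lfloor n/2\rfloor$ and $r=2$ groups, of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil\le2h$. Every partition used there then has exactly two cells, each with at least $h$ users. Add $\lfloor s/2\rfloor$ servers to the first cell and the remaining servers to the second.

The complement of either cell has at most $\lceil n/2\rceil$ users and at most $\lceil s/2\rceil$ servers. The partition is therefore admissible, and (T1)--(T3) hold. The proof uses the protocol only through these three properties. It yields $n\alpha^2\gtrsim\Psi(\lfloor n/2\rfloor)\ge\Psi(n)$. \qed

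\section{Technical Lemmas}\label{app:tech}

Both lemmas are known in essence. We include proofs of the forms that we use.

\begin{lemma}[\citealp{jayram}; see also \citealp{bgmnw}]\label{lem:jayram}
For $I\subseteq[r]$, let $\Lambda_I$ be a probability mass function of the form
\[
\Lambda_I(\tau)=f_0(\tau)\prod_{i\in I}f_i'(\tau)\prod_{i\notin I}f_i(\tau),
\]
with nonnegative factors. Then $H^2(\Lambda_\emptyset,\Lambda_{[r]})\le4\sum_{i=1}^rH^2(\Lambda_\emptyset,\Lambda_{\{i\}})$.
\end{lemma}

\begin{proof}
For disjoint $I$ and $I'$ we have $\Lambda_I\Lambda_{I'}=\Lambda_\emptyset\Lambda_{I\cup I'}$ pointwise. Hence $H^2(\Lambda_\emptyset,\Lambda_{I\cup I'})=H^2(\Lambda_I,\Lambda_{I'})$.

Let $I_1,\dots,I_q$ be disjoint and possibly empty, with $q$ even. Vectors in a Hilbert space satisfy $\sum_{i<j}\|y_i-y_j\|^2\le q\sum_i\|y_i\|^2$. Taking $y_i=\sqrt{\Lambda_{I_i}}-\sqrt{\Lambda_\emptyset}$ gives
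\[
\sum_{i<j}H^2(\Lambda_\emptyset,\Lambda_{I_i\cup I_j})\le q\sum_iH^2(\Lambda_\emptyset,\Lambda_{I_i}).
\]
A uniformly random perfect matching of $[q]$ contains each pair with probability $1/(q-1)$. So the sets can be merged in pairs while the sum of squared distances from $\Lambda_\emptyset$ grows by a factor of at most $q/(q-1)$. Start from the singletons, padded with empty sets to a power of two, and iterate. The total factor is at most $\prod_{\ell\ge1}(1-2^{-\ell})^{-1}<4$.
\end{proof}

\begin{lemma}[after \citealp{kv}]\label{lem:kv}
Let a mechanism on $m$ records, with countable range, be $(\eps,\delta)$-DP with $\eps\le1$. Let $\pi$ and $\pi'$ be its output laws on i.i.d.\ records from $R$ and from $R'$, where $\TV(R,R')\le q$. Then $H^2(\pi,\pi')\lesssim m^2q^2\eps^2+mq\delta$.
\end{lemma}

\begin{proof}
We may take $q=\TV(R,R')$ and write $R=(1-q)R_0+qR_1$ and $R'=(1-q)R_0+qR_2$. Switch the records from $R$ to $R'$ one at a time.

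Consider one switch and an event $E$. Let $y_i$ be the probability of $E$ when the record in question has law $R_i$. Let $y$ and $y'$ be its probabilities under $R$ and $R'$. Privacy gives $y_1\le e^\eps\min(y_0,y_2)+\delta$, and $\min(y_0,y_2)\le y'$. So
\[
y-y'=q(y_1-y_2)\le q\big((e^\eps-1)\min(y_0,y_2)+\delta\big)\le2q\eps y'+q\delta .
\]
With $\lambda=2mq\eps$, iteration gives $\pi(E)\le e^\lambda(\pi'(E)+mq\delta)$. The same holds with $\pi$ and $\pi'$ exchanged.

If $\lambda>1$, then $H^2\le2\le2\lambda^2$. Otherwise put $\zeta=(\pi-e^\lambda\pi')_++(\pi'-e^\lambda\pi)_+$. Then $\sum\zeta\le2e\,mq\delta$, and pointwise
\[
\zeta\le\pi+\pi',\qquad|\pi-\pi'|\le2\lambda\min(\pi,\pi')+\zeta .
\]
By \eqref{eq:tri}, $H^2(\pi,\pi')\le4\lambda^2+2\sum\zeta$, which proves the claim.
\end{proof}

\end{document}
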